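\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sech}{sech}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ms}{\overline{M}}
\newcommand{\pn}{{\otimes n}}
\newcommand{\kb}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{A Square-Root Law for the Secret Key\\ in Steganography over Quantum Channels}
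\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem, posed by Tahmasbi and Bloch, of hiding a classical message in a classical communication code over a quantum channel whose noise is overestimated by a warden. Their protocol for noisy channels uses a key whose length depends on the cover code and can be linear in the blocklength $n$, and it comes without a converse. We show that $O(\sqrt n)$ key bits suffice for every finite-dimensional channel and every cover code, including codes with entangled codewords. For any fixed slack in the error parameters, the hidden message is then within a constant number of bits of the longest one possible with an unlimited key. We also show that the order $\sqrt n$ is necessary at every positive rate, against all encoders, when the channel has a full-rank Choi matrix and the cover codewords are product states. In that case the steganographic capacity with a key of length $k_n$ equals its unlimited-key value if $k_n/\sqrt n\to\infty$, and is zero otherwise.
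\end{abstract}

\section{Introduction}

A steganographic protocol lets Alice send Bob a hidden message, the \emph{cypher}, inside a transmission, the \emph{cover}, that a warden Willie has authorized and may inspect. Its performance is measured by the length of the cypher and by the length of the secret key that Alice and Bob must share beforehand. For classical systems, information-theoretic treatments include \cite{Cachin,WangMoulin}. In the neighboring problem of covert communication, where the cover is silence, the message itself is typically limited to $O(\sqrt n)$ bits in $n$ channel uses \cite{Bash}, and the key for that regime was analyzed in \cite{Bloch}.

Over quantum channels, a linear number of bits can be hidden if Willie believes the channel to be noisier than it is \cite{ShawBrun,SB1,SB2}. The protocols of Sutherland and Brun for noisy bit-flip and depolarizing channels \cite{SB2} consume a key of linear length. The work closest to ours is that of Tahmasbi and Bloch \cite{TB}, who allow arbitrary channels and cover codes. Their first theorem concerns a classical cypher in a classical cover. It needs no key when the true channel is noiseless. When the channel is noisy, it combines a channel coding bound with a resolvability bound, and the key makes up the difference between two R\'enyi informations. This difference is $o(n)$ for covers with a product structure, but can be of order $n$ in general. Their bound on the cypher also subtracts an eigenvalue-counting term that can be of order $n$.

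Quantum resolvability bounds have since been sharpened \cite{ChengGao,SGC,CGHHL}. For i.i.d.\ ensembles, the second-order expansions in \cite{SGC,Li,TH} place the coding and resolvability thresholds of a random code $O(\sqrt n)$ apart. They do not control this gap for a general cover, nor do they say whether some other code could close it. Recent work on positive-rate covert communication with an i.i.d.\ innocent output \cite{ZWA} studies the key \emph{rate}, which is zero when Bob and Willie see the same output and so leaves the size of the key undetermined. We know of no earlier sublinear key bound valid for all covers, and of no earlier lower bound on the key in this model.

We strengthen \cite[Theorem~1]{TB} with the following results, compared with it in Table~\ref{tb:results}.
\begin{enumerate}
\item For every channel and every cover, a key of $O(\sqrt n)$ bits achieves the optimal cypher length up to an additive constant (Theorem~\ref{th:ach} and Corollary~\ref{cor:red}). The constants depend only on the output dimension and on the slack allowed in the errors.
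\item For channels that satisfy a Doeblin condition and covers with full-rank product outputs, a cypher of positive rate needs $\Omega(\sqrt n)$ key bits, and $\Omega(n)$ bits if it is to be perfectly hidden (Theorem~\ref{th:conv}).
\item In the latter setting, the capacity jumps from zero to its largest value at the key scale $\sqrt n$ (Corollary~\ref{cor:cap}).
\end{enumerate}

\begin{table}[h]
\caption{Classical cypher in a classical cover over a noisy channel}
\label{tb:results}
\centering
\begin{tabular}{|l|l|l|}
\hline
 & \cite[Theorem 1]{TB} & This paper\\
\hline
Cypher length & lower bound & optimal up to $O(1)$\\
Sufficient key & depends on the cover, up to order $n$ & $O(\sqrt n)$ for every cover\\
Necessary key & no bound & $\Omega(\sqrt n)$ under (A1) and (A2) below\\
\hline
\end{tabular}
\end{table}

The main new step is Lemma~\ref{lm:flat}: every ensemble of outputs of $n$ channel uses can be cut into pieces that are flat up to factors $e^{O(\sqrt n)}$ and that are still, approximately, outputs of the channel. Cutting by eigenvalues is the familiar spectrum slicing \cite{Han}. The difficulty is that Alice acts before the noise and cannot slice the output herself. We overcome it with smooth windows, as in the IMS localization formula \cite{CFKS}.

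The converse borrows two ideas. One is that hypercontractivity limits agreement on long strings across noise \cite{BM,BDOY}. The other is to bound fluctuations from below by perturbing a parameter by $n^{-1/2}$ \cite{Chatterjee}. For the binary symmetric channel with uniform output, the underlying phenomenon is related to Talagrand's convolution conjecture, recently settled in a dimension-free form \cite{Chen,LGF,Shaposhnikov}. Those results concern commuting variables, and we do not use them.

Section~\ref{sec:notation} fixes notation and Section~\ref{sec:problem} describes the model. The theorems are stated in Section~\ref{sec:main}, illustrated in Section~\ref{sec:examples}, and proved in Section~\ref{sec:proofs}. Two auxiliary lemmas are proved in the appendices.

\section{Notation}
\label{sec:notation}

Hilbert spaces are finite dimensional, classical alphabets are finite, and logarithms are natural. We write $[M]=\{1,\dots,M\}$, $\|\cdot\|_p$ for the Schatten norms, and $\dist(\rho,\sigma)=\frac12\|\rho-\sigma\|_1$. Powers of a positive operator are taken on its support. For states $\omega,\varrho$ and $\epsilon\in[0,1)$, let
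\[
D_H^\epsilon(\omega\|\varrho)=-\log\min\{\tr(Q\varrho):\ 0\le Q\le\one,\ \tr(Q\omega)\ge1-\epsilon\}.
\]
For a classical-quantum (cq) state, $I_H^\epsilon(X;B)_\sigma=D_H^\epsilon(\sigma_{XB}\|\sigma_X\otimes\sigma_B)$.

Let $\omega$ be a state and $\varrho$ a positive operator whose support contains that of $\omega$. Write their spectral decompositions over nonzero eigenvalues as $\omega=\sum_\alpha\alpha\Pi_\alpha$ and $\varrho=\sum_\beta\beta\Pi'_\beta$. Following \cite{NS}, we draw $(\alpha,\beta)$ with probability $\alpha\tr(\Pi_\alpha\Pi'_\beta)$ and define the random variable
\[
Z(\omega\|\varrho)=\log(\alpha/\beta).
\]

\section{Problem Formulation}
\label{sec:problem}

We use the model of \cite{TB}. Alice reaches Bob through $n$ uses of a channel $\cN$ from $A$ to $B$, where $d=\dim B\ge2$. Willie can measure $B^n$, and believes the channel to be $\cN\circ\cM$ for some channel $\cM$ on $A$.

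The \emph{cover} is a code with codewords $f(w)$, $w\in[M]$, which are arbitrary states on $A^n$, and a decoding POVM $\{\Lambda^w\}$. We set
\[
\rho^w=(\cN\circ\cM)^\pn(f(w)),\qquad \rho^c=\frac1M\sum_w\rho^w,\qquad \epsilon_0=1-\frac1M\sum_w\tr(\Lambda^w\rho^w).
\]
Thus $\rho^c$ is the state that Willie expects, and $\epsilon_0$ is the error probability of the cover.

\begin{definition}
A code with $L$ messages and $K$ keys consists of states $\sigma_{s,m}$ on $A^n$, for $s\in[K]$ and $m\in[L]$, and of a POVM $\{\Gamma_s^m\}_{m\in[L]}$ on $B^n$ for each $s$. Its error and its output state are
\[
1-\frac1{LK}\sum_{s,m}\tr\big(\Gamma_s^m\cN^\pn(\sigma_{s,m})\big)
\qquad\text{and}\qquad
\rho^{\mathrm{st}}=\frac1{LK}\sum_{s,m}\cN^\pn(\sigma_{s,m}).
\]
An $(\ms,K,\epsilon,\delta)$ \emph{stego protocol} is such a code with $L=M\ms$, error at most $\epsilon$, and $\dist(\rho^{\mathrm{st}},\rho^c)\le\delta$.
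\end{definition}

A message of a stego protocol is a pair formed by a cover message in $[M]$ and a cypher in $[\ms]$. The states $\sigma_{s,m}$ may be mixed and entangled, so Alice has unlimited private randomness. Our $\delta$ is half of the trace norm used in \cite{TB}.

\begin{definition}
Fix a sequence of covers with $\epsilon_0\to0$ and a sequence $k=(k_n)$ of nonnegative numbers. The capacity $C(k)$ is the supremum of $\liminf_n\frac1n\log\ms_n$ over sequences of $(\ms_n,K_n,\epsilon_n,\delta_n)$ stego protocols with $\epsilon_n,\delta_n\to0$ and $\log K_n\le k_n$. Without the constraint on $K_n$, we denote it by $C_\infty$.
\end{definition}

\section{Main Results}
\label{sec:main}

We begin with achievability. The first part of the theorem codes the two messages jointly. The second part has the hypotheses of the noisy case of \cite[Theorem~1]{TB}, and hides the cypher even from a warden who knows the cover message. For a cq input state $\sigma_{XA^n}$, we write $\sigma_{XB^n}=(\id_X\otimes\cN^\pn)(\sigma_{XA^n})$.

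\begin{theorem}[a short key is sufficient]
\label{th:ach}
Let $\cN$, $\cM$, $n$ and the cover be arbitrary. Let $\epsilon\in[0,1)$, $\gamma\in(0,1)$, and let $K$ be an integer with
\begin{equation}
\label{eq:key}
\log K\ge\frac{95\log(2d)}{\gamma}\sqrt n .
\end{equation}
\begin{itemize}
\item If $\sigma_{XA^n}$ is a cq state with $\dist(\sigma_{B^n},\rho^c)\le\delta$, then an $(\ms,K,\epsilon+\gamma,\delta+\gamma)$ stego protocol exists whenever
\[
\log(M\ms)\le I_H^\epsilon(X;B^n)_\sigma-7\log\frac6\gamma .
\]
\item If $\sigma^1_{XA^n},\dots,\sigma^M_{XA^n}$ are cq states with $\sigma^w_{B^n}=\rho^w$, then an $(\ms,K,\epsilon+\gamma+2\sqrt{\epsilon_0+\gamma},\gamma)$ stego protocol exists whenever
\[
\log\ms\le\min_w I_H^\epsilon(X;B^n)_{\sigma^w}-7\log\frac6\gamma .
\]
Conditioned on any cover message $w$, its output is within distance $\gamma$ of $\rho^w$.
\end{itemize}
\end{theorem}

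\begin{remark}
The cypher length in \cite[Theorem~1]{TB} is derived there as a lower bound on $\min_wI_H^\epsilon(X;B^n)_{\sigma^w}$. The second part therefore recovers it up to an additive term independent of $n$. It also removes the eigenvalue-counting terms and replaces the key condition by \eqref{eq:key}, which involves neither the cover nor the ensembles.
\end{remark}

The cypher length in the first part is optimal in the following sense.

\begin{corollary}[key reduction]
\label{cor:red}
Suppose that an $(\ms,K',\epsilon,\delta)$ stego protocol exists, with $\epsilon<1$ and $K'$ arbitrary. Then $\log(M\ms)\le I_H^\epsilon(X;B^n)_\sigma$ for some cq state $\sigma_{XA^n}$ with $\dist(\sigma_{B^n},\rho^c)\le\delta$. Consequently, an $(\ms',K,\epsilon+\gamma,\delta+\gamma)$ stego protocol exists for every $\gamma\in(0,1)$, every positive integer $\ms'\le(\gamma/6)^7\ms$, and every $K$ satisfying \eqref{eq:key}.
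\end{corollary}

We turn to the converse for the key. Some hypothesis is needed, since a noiseless channel requires no key \cite{TB}. We use the following two.
\begin{itemize}
\item[(A1)] (Doeblin condition.) $\cN=(1-\eta)\cN_0+\eta\cR$, where $\eta\in(0,1)$, $\cN_0$ is a channel, and $\cR(\cdot)=\tr(\cdot)\,\xi$ for a state $\xi$ on $B$.
\item[(A2)] Each $\rho^w$ is a product $\rho^w_1\otimes\dots\otimes\rho^w_n$ with $\rho^w_i\ge\lambda\one$, where $\lambda>0$.
\end{itemize}
A channel with a full-rank Choi matrix satisfies (A1) with $\xi=\one/d$ and some $\eta>0$. Every cover with product codewords then satisfies (A2) with $\lambda=\eta/d$. Codewords that are products over blocks of a fixed length, as in \cite[Definition~3]{TB}, are included by treating each block as one channel use.

\begin{theorem}[a key is necessary]
\label{th:conv}
Assume (A1) and (A2), and let $\kappa=1/(8\log(3d^2/\lambda^2))$. Consider an $(\ms,K,\epsilon,\delta)$ stego protocol, put $\epsilon_1=\epsilon+\ms^{-1/2}$, and suppose that $\zeta=1-\epsilon_1-\delta>0$. Then
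\begin{equation}
\label{eq:conv}
\log K\ge\kappa\sqrt{\frac{\eta v}{2n}}\,\log\ms-3v-3\log\frac{12}{\zeta^2}
\end{equation}
for every $v\in(0,n/2]$ such that $(e^v-1)\min(\epsilon_1,\delta)\le\zeta^2/4$.
\end{theorem}

\begin{remark}
Let $\epsilon+\delta$ stay bounded away from $1$. The value $v=\zeta^2/8$ is always admissible, so a cypher of positive rate needs $\log K=\Omega(\sqrt n)$, and a keyless protocol has $\log\ms=O(\sqrt n)$. If the rate is positive and $\epsilon$ or $\delta$ is exponentially small, for instance if $\delta=0$, then taking for $v$ a small multiple of $n$ gives $\log K=\Omega(n)$.
\end{remark}

Together, the two theorems determine how the capacity depends on the key.

\begin{corollary}[square-root law]
\label{cor:cap}
If $k_n/\sqrt n\to\infty$, then $C(k)=C_\infty$ for all channels and covers. If $k_n/\sqrt n\not\to\infty$ and (A1), (A2) hold with $\lambda$ independent of $n$, then $C(k)=0$.
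\end{corollary}

\begin{remark}
The theorems match in their dependence on $n$, but not in their dependence on the errors. For errors of order $\gamma$, the coefficient of $\sqrt n$ is $O(1/\gamma)$ in Theorem~\ref{th:ach} and $\Omega(\sqrt{\log(1/\gamma)})$ in Theorem~\ref{th:conv}. We do not determine the worst-case coefficient.
\end{remark}

\section{Examples}
\label{sec:examples}

\subsection{Depolarizing Channels and Product Codewords}

Let $\cD_p(\sigma)=(1-2p)\sigma+p\tr(\sigma)\one$ act on a qubit, and let $h$ be the binary entropy. Take $\cN=\cD_p$ and $\cM=\cD_r$ with $p,r\in(0,\frac12)$, so that Willie expects $\cD_q$ with $q=p+r-2pr$.

\begin{proposition}
\label{prop:dep}
For every sequence of covers with $\epsilon_0\to0$ whose codewords are products of pure qubit states, $C(k)=h(q)-h(p)$ if $k_n/\sqrt n\to\infty$, and $C(k)=0$ otherwise.
\end{proposition}

\begin{IEEEproof}
Conditions (A1) and (A2) hold with $\eta=2p$ and $\lambda=q$, so by Corollary~\ref{cor:cap} it suffices to compute $C_\infty$. This is a standard calculation; compare \cite{SB2}.

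The state $\cM^\pn(f(w))$ is obtained by replacing each qubit of $f(w)$ by the orthogonal state, independently with probability $r$. Let $X$ record the replacements. Up to a unitary, $\sigma^w_{XB^n}$ is then the input--output law of $n$ uses of a binary symmetric channel with crossover probability $p$ and Bernoulli$(r)$ inputs. Stein's lemma and the second part of Theorem~\ref{th:ach}, with $\epsilon$ and $\gamma$ tending slowly to zero, give $C_\infty\ge h(q)-h(p)$.

Conversely, every output of $\cD_p^\pn$ has von Neumann entropy $H$ at least $nh(p)$ \cite{King}. Fano's inequality and the Holevo bound, applied for each key, together with the concavity of $H$, give
\[
(1-\epsilon)\log(M\ms)-\log2\le H(\rho^{\mathrm{st}})-nh(p).
\]
In particular $\log(M\ms)=O(n)$. By Fannes' inequality, $H(\rho^{\mathrm{st}})\le H(\rho^c)+o(n)\le\log M+nh(q)+o(n)$. Hence $C_\infty\le h(q)-h(p)$.
\end{IEEEproof}

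\subsection{A Cover without Product Structure}

Append to every codeword above the $n$-qubit state $\frac12(\kb{0}^\pn+2^{-n}\one)$, and again let $X$ label the input in the natural product basis. All states commute. By the law of large numbers, $\frac1nZ(\sigma^w_{XB^{2n}}\|\sigma^w_X\otimes\sigma^w_{B^{2n}})$ converges in law to a variable that is uniform on the two values
\[
2h(q)-2h(p)\qquad\text{and}\qquad h(q)+\log2-2h(p).
\]
The coding bound of \cite[Theorem~1]{TB} is governed by the smaller value and its resolvability bound by the larger. For this ensemble it thus asks for a key of length at least $n(\log2-h(q))-o(n)$, whereas Theorem~\ref{th:ach} needs $O(\sqrt n)$.

Here one could shorten the key by hand, by using more private randomness in the second branch of the mixture. The proof of Theorem~\ref{th:ach} shows that such a repair is always possible, even when the branches are superposed and no decomposition is apparent.

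\section{Proofs}
\label{sec:proofs}

\subsection{One-shot Results}

Throughout this subsection we fix a cq state $\sigma_{XA^n}=\sum_xp_x\kb{x}\otimes\sigma_x$ with all $p_x>0$, and set
\[
\omega_x=\cN^\pn(\sigma_x),\qquad\rho=\sum_xp_x\omega_x,\qquad Z=Z(\sigma_{XB^n}\|\sigma_X\otimes\rho).
\]
The law of $Z$ is the mixture, with weights $p_x$, of the laws of $Z(\omega_x\|\rho)$. Our first lemma is a variant of known relations between $D_H^\epsilon$ and the quantiles of $Z$ \cite{Li,TH}.

\begin{lemma}
\label{lm:quantile}
Let $\theta\in(0,1)$. If $\ell\le I_H^\epsilon(X;B^n)_\sigma-\frac52\log\frac1\theta$, then $\P(Z<\ell)\le\epsilon+2\theta$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:quantile}.
\end{IEEEproof}

Fix a width $\Delta>0$. For integers $a\ge0$ and real $u\ge0$, define the windows
\[
g_a(u)=\begin{cases}\cos\big(\frac\pi2(\frac u\Delta-a)\big)&\text{if }|\frac u\Delta-a|<1,\\ 0&\text{otherwise.}\end{cases}
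\]
On $[a\Delta,(a+1)\Delta]$ only $g_a$ and $g_{a+1}$ can be nonzero, and they are the cosine and sine of the same angle. Therefore
\begin{equation}
\label{eq:windows}
\sum_ag_a(u)^2=1,\qquad\sum_a\big(g_a(u)-g_a(u')\big)^2\le\Big(\frac{\pi}{2\Delta}\Big)^2(u-u')^2 .
\end{equation}
For $0\le\omega\le\one$, let $g_a[\omega]$ equal $g_a(-\log\omega)$ on the support of $\omega$ and zero on its kernel. For a state $\omega$ on $B^n$, let $\omega^{(i)}=\tr_{B_i}(\omega)\otimes\one_{B_i}$. The next lemma says that a wide window hardly depends on any one channel use. The moment bound in its proof is a dimension bound on the conditional entropy variance, of the kind found in \cite{DF}.

\begin{lemma}
\label{lm:site}
For every state $\omega$ on $B^n$ and every $i\in[n]$,
\[
\sum_a\big\|\big(g_a[\omega]-g_a[\omega^{(i)}]\big)\omega^{1/2}\big\|_2^2\le\Big(\frac{\pi\log(2d)}{2\Delta}\Big)^2 .
\]
\end{lemma}

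\begin{IEEEproof}
Averaging $\omega$ over conjugation by the $d^2$ Weyl operators on $B_i$ gives $\omega^{(i)}/d$. One of these operators is the identity, so $\omega\le d\,\omega^{(i)}$. In particular $Y=Z(\omega\|\omega^{(i)})$ is defined, and
\[
\E e^{-Y}\le\tr\omega^{(i)}=d,\qquad \E e^{Y}=\tr\big(\omega\cdot\omega^{1/2}(\omega^{(i)})^{-1}\omega^{1/2}\big)\le d .
\]
The function $y\mapsto\cosh\sqrt y$ is convex on $[0,\infty)$. Hence $\cosh\sqrt{\E Y^2}\le\E\cosh Y\le d$, and $\E Y^2\le\log^2(2d)$.

With $\Pi_\alpha$ and $\Pi'_\beta$ the spectral projectors of $\omega$ and $\omega^{(i)}$, we have
\[
\big(g_a[\omega]-g_a[\omega^{(i)}]\big)\omega^{1/2}=\sum_{\alpha,\beta}\sqrt\alpha\,\big(g_a(-\log\alpha)-g_a(-\log\beta)\big)\Pi'_\beta\Pi_\alpha .
\]
The operators $\Pi'_\beta\Pi_\alpha$ are orthogonal in the Hilbert--Schmidt inner product and have squared norms $\tr(\Pi_\alpha\Pi'_\beta)$. By \eqref{eq:windows}, the sum in the lemma is at most $(\frac\pi{2\Delta})^2\,\E Y^2$.
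\end{IEEEproof}

We now slice the ensemble. For a label $c=(a,b)$, a pair of nonnegative integers, let
\[
R_{xc}=g_b[\rho]\,g_a[\omega_x],\qquad\tau_{xc}=R_{xc}\,\omega_xR_{xc}^\dagger .
\]
Since $\sum_ag_a[\omega]\,\omega\,g_a[\omega]=\omega$ for every state $\omega$, summing over $a$, then $x$, then $b$ gives
\begin{equation}
\label{eq:average}
\sum_{x,c}p_x\tau_{xc}=\rho .
\end{equation}
Thus $\nu(x,c)=p_x\tr\tau_{xc}$ is a probability distribution with finite support. On this support we put $\hat\tau_{xc}=\tau_{xc}/\tr\tau_{xc}$. The supports of the windows give $g_a[\omega_x]\,\omega_x\,g_a[\omega_x]\le e^{-(a-1)\Delta}\one$ and $g_b[\rho]^2\le e^{(b+1)\Delta}\rho$, so
\begin{equation}
\label{eq:dominated}
\tau_{xc}\le e^{(b-a+2)\Delta}\rho .
\end{equation}
Alice can approximately produce these pieces at the output as soon as $\Delta$ is large compared with $\sqrt n$.

\begin{lemma}[flattening]
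\label{lm:flat}
There are states $\sigma_{xc}$ on $A^n$ such that
\[
\sum_{x,c}\nu(x,c)\dist\big(\cN^\pn(\sigma_{xc}),\hat\tau_{xc}\big)\le\frac{\pi\sqrt n\log(2d)}{\Delta}.
\]
\end{lemma}

\begin{IEEEproof}
Let $V:A\to BE$ be a Stinespring isometry of $\cN$. Let $P_i$ be the projector $VV^\dagger$ acting on $B_iE_i$, and let $P=\prod_iP_i$. The $P_i$ commute, so $\one-P\le\sum_i(\one-P_i)$. Let $\Psi_x\in B^nE^nF$ be the image under $V^\pn$ of a purification of $\sigma_x$ on $A^nF$.

For $\nu(x,c)>0$, the unit vector $\phi=R_{xc}\Psi_x/\|R_{xc}\Psi_x\|$ purifies $\hat\tau_{xc}$. Its trace distance from the unit vector $P\phi/\|P\phi\|$ is $\|(\one-P)\phi\|$. The latter vector lies in the range of $V^\pn\otimes\one_F$, so its marginal on $B^n$ equals $\cN^\pn(\sigma_{xc})$ for some state $\sigma_{xc}$. If $P\phi=0$, choose $\sigma_{xc}$ arbitrarily. In either case $\dist(\cN^\pn(\sigma_{xc}),\hat\tau_{xc})\le\|(\one-P)\phi\|$.

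The operator $R^{(i)}_{xc}=g_b[\rho^{(i)}]\,g_a[\omega_x^{(i)}]$ acts trivially on $B_iE_i$. It therefore commutes with $P_i$, and $(\one-P_i)R^{(i)}_{xc}\Psi_x=0$. It follows that
\begin{align}
\sum_{x,c}\nu(x,c)\dist\big(\cN^\pn(\sigma_{xc}),\hat\tau_{xc}\big)^2
&\le\sum_{i=1}^n\sum_{x,c}p_x\|(\one-P_i)R_{xc}\Psi_x\|^2\nonumber\\
&\le\sum_{i=1}^n\sum_{x,c}p_x\big\|(R_{xc}-R_{xc}^{(i)})\,\omega_x^{1/2}\big\|_2^2 .\label{eq:leak}
\end{align}
Fix $i$ and write
\[
R_{xc}-R^{(i)}_{xc}=\big(g_b[\rho]-g_b[\rho^{(i)}]\big)g_a[\omega_x]+g_b[\rho^{(i)}]\big(g_a[\omega_x]-g_a[\omega_x^{(i)}]\big).
\]
For the first term, the identity $\sum_{x,a}p_x\,g_a[\omega_x]\,\omega_x\,g_a[\omega_x]=\rho$ gives
\[
\sum_{x,a,b}p_x\big\|\big(g_b[\rho]-g_b[\rho^{(i)}]\big)g_a[\omega_x]\,\omega_x^{1/2}\big\|_2^2=\sum_b\big\|\big(g_b[\rho]-g_b[\rho^{(i)}]\big)\rho^{1/2}\big\|_2^2 .
\]
For the second, $\sum_bg_b[\rho^{(i)}]^2\le\one$ gives
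\[
\sum_{x,a,b}p_x\big\|g_b[\rho^{(i)}]\big(g_a[\omega_x]-g_a[\omega_x^{(i)}]\big)\omega_x^{1/2}\big\|_2^2\le\sum_{x,a}p_x\big\|\big(g_a[\omega_x]-g_a[\omega_x^{(i)}]\big)\omega_x^{1/2}\big\|_2^2 .
\]
Lemma~\ref{lm:site} bounds both right-hand sides by $(\pi\log(2d)/(2\Delta))^2$. By the triangle inequality, \eqref{eq:leak} is at most $n(\pi\log(2d)/\Delta)^2$. Jensen's inequality completes the proof.
\end{IEEEproof}

Next we show that slicing does not harm decoding. The tests are obtained by applying Li's construction \cite{Li} inside each window.

\begin{lemma}
\label{lm:tests}
Let $\ell\in\mathbb R$, and let $\ell_c=\max\{\ell,(b-a-2)\Delta\}$ for $c=(a,b)$. There are projectors $T_{xc}$ on $B^n$ with
\[
\tr(\rho\,T_{xc})\le e^{-\ell_c}\qquad\text{and}\qquad\sum_{x,c}\nu(x,c)\tr(\hat\tau_{xc}T_{xc})\ge1-\P(Z<\ell).
\]
\end{lemma}

\begin{IEEEproof}
Fix $x$ and $c$. Write $\omega_x=\sum_j\alpha_j\kb{e_j}$ with orthonormal $e_j$ and $0<\alpha_1\le\alpha_2\le\cdots$. Let $Q_j$ be the spectral projector of $\rho$ on $[0,\alpha_je^{-\ell_c}]$, so that $Q_1\le Q_2\le\cdots$. Let $T_{xc}$ project onto the span of the vectors $Q_j\,g_b[\rho]\,e_j$.

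Apply the Gram--Schmidt procedure to these vectors in order. Step $j$ produces at most one unit vector, and this vector lies in the range of $Q_j$. Hence $\tr(\rho\,T_{xc})\le\sum_j\alpha_je^{-\ell_c}=e^{-\ell_c}$.

We also have $\|(\one-T_{xc})g_b[\rho]e_j\|\le\|(\one-Q_j)g_b[\rho]e_j\|$. With $\Pi_\alpha$ and $\Pi'_\beta$ the spectral projectors of $\omega_x$ and $\rho$, this gives
\[
\tr\big((\one-T_{xc})\tau_{xc}\big)\le\sum_{\alpha,\beta:\ \log(\alpha/\beta)<\ell_c}\alpha\tr(\Pi_\alpha\Pi'_\beta)\,g_a(-\log\alpha)^2g_b(-\log\beta)^2 .
\]
Every nonzero term has $\log(\alpha/\beta)>(b-a-2)\Delta$, so $\ell_c$ may be replaced by $\ell$ in the range of summation. Summing over $c$ with \eqref{eq:windows} and averaging over $x$ with weights $p_x$ gives $\P(Z<\ell)$.
\end{IEEEproof}

These lemmas yield a coding theorem with a prescribed output. Each codeword is a mixture of pieces with a common label, and the number of pieces depends on the label. Private randomness thereby absorbs the information in excess of the message length, and the key only has to cover the width of a window.

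\begin{lemma}
\label{lm:code}
Let $\gamma\in(0,1)$, let $K$ satisfy \eqref{eq:key}, and let $\log L\le I_H^\epsilon(X;B^n)_\sigma-7\log(6/\gamma)$. There is a code with $L$ messages and $K$ keys whose error is at most $\epsilon+\gamma$ and whose output state is within distance $\gamma$ of $\rho$.
\end{lemma}

\begin{IEEEproof}
Set
\[
\theta=\frac\gamma6,\qquad\Delta=\frac{\pi\sqrt n\log(2d)}{\theta},\qquad e^\ell=\frac{8L}{\theta^3}.
\]
Since $8\le\theta^{-3/2}$, Lemma~\ref{lm:quantile} applies and gives $\P(Z<\ell)\le\epsilon+2\theta$. Since $30\pi<95$, we have $K\ge e^{5\Delta}$. With $z=\sqrt n/\theta\ge6$ we have $\Delta\ge4z$, and so
\begin{equation}
\label{eq:numeric}
4(n+2)^2\theta^{-5}\le36z^5\le e^\Delta .
\end{equation}

\emph{The code.} Let $J_c=\lceil e^{\ell_c-\ell}\rceil\le2e^{\ell_c-\ell}$. Independently for each pair $(s,m)$, draw a label $C$ from the marginal $\nu(c)$, and then draw $X_1,\dots,X_{J_C}$ independently from $\nu(\cdot\,|\,C)$. Define
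\[
\sigma_{s,m}=\frac1{J_C}\sum_j\sigma_{X_jC},\qquad
\Omega_{s,m}=\frac1{J_C}\sum_j\hat\tau_{X_jC},\qquad
S_{s,m}=\Sigma(\Sigma+\theta\one)^{-1},\quad\text{where }\Sigma=\sum_jT_{X_jC}.
\]
Alice sends $\sigma_{s,m}$. Given $s$, Bob uses the square-root measurement of $\{S_{s,m}\}_m$, completed arbitrarily to a POVM. By \eqref{eq:average} and Lemma~\ref{lm:flat},
\begin{equation}
\label{eq:ideal}
\E\,\Omega_{s,m}=\rho,\qquad\E\dist\big(\cN^\pn(\sigma_{s,m}),\Omega_{s,m}\big)\le\theta .
\end{equation}

\emph{Reliability.} The function $y\mapsto y/(y+\theta)$ is operator monotone, so $S_{s,m}\ge T_{X_jC}/(1+\theta)$ for each $j$. Also $S_{s,m}\le\one$ and $S_{s,m}\le\Sigma/\theta$. Lemma~\ref{lm:tests} therefore gives
\[
\E\tr(S_{s,m}\Omega_{s,m})\ge\frac{1-\P(Z<\ell)}{1+\theta},\qquad\tr(S_{s,m}\rho)\le\frac{2e^{-\ell}}\theta .
\]
The Hayashi--Nagaoka inequality \cite[Lemma~2]{HN} states that, for $0\le S\le\one$ and $T\ge0$,
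\[
\one-(S+T)^{-1/2}S(S+T)^{-1/2}\le(1+\theta)(\one-S)+(2+\theta+\theta^{-1})T .
\]
We apply it with $S=S_{s,m}$ and $T=\sum_{m'\ne m}S_{s,m'}$, which is independent of $\Omega_{s,m}$. The expected error on the state $\Omega_{s,m}$ is then at most
\[
\P(Z<\ell)+\theta+\frac4\theta\cdot L\cdot\frac{2e^{-\ell}}\theta\le\epsilon+4\theta .
\]
By \eqref{eq:ideal}, the expected error of the code is at most $\epsilon+5\theta$. This error is an average, over the keys, of $K$ independent variables with values in $[0,1]$. By Chebyshev's inequality, it exceeds $\epsilon+6\theta$ with probability at most $1/(4K\theta^2)<1/2$.

\emph{Output state.} Let $\mathcal C_0=\{0,\dots,n+1\}^2$. The eigenvalues below $e^{-(n+1)\Delta}$ of a state on $B^n$ sum to at most $d^ne^{-(n+1)\Delta}\le e^{-\Delta}$. Under $\nu$, the marginal of $a$ is $\sum_xp_x\tr(g_a[\omega_x]^2\omega_x)$ and that of $b$ is $\tr(g_b[\rho]^2\rho)$. Hence
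\begin{equation}
\label{eq:tail}
\P(C\notin\mathcal C_0)\le2e^{-\Delta}\le\theta .
\end{equation}

On operators supported on the support of $\rho$, consider the Hilbert norm $\|Y\|_*=\|\rho^{-1/4}Y\rho^{-1/4}\|_2$. H\"older's inequality gives $\|Y\|_1\le\|Y\|_*$, and $0\le Y\le y\rho$ implies $\|Y\|_*^2\le y\tr Y$. Given $C=c$, the state $\Omega_{s,m}$ is an average of $J_c$ independent terms. Their common mean is a state bounded by $\rho/\nu(c)$, by \eqref{eq:average}. Moreover, $\tau_{xc}\le e^{\ell_c+4\Delta}\rho$ by \eqref{eq:dominated}. Therefore
\[
\E\big[\|\Omega_{s,m}\|_*^2\,\big|\,C=c\big]\le\frac1{\nu(c)}+\frac1{J_c}\sum_{x:\,\nu(x,c)>0}\nu(x|c)\,\frac{e^{\ell_c+4\Delta}}{\tr\tau_{xc}}\le\frac{1+e^{\ell+4\Delta}}{\nu(c)},
\]
where we used $\nu(x|c)/\tr\tau_{xc}=p_x/\nu(c)$.

Let $\Omega'_{s,m}$ equal $\Omega_{s,m}$ if its label is in $\mathcal C_0$, and zero otherwise. Then $\E\|\Omega'_{s,m}\|_*^2\le2(n+2)^2e^{\ell+4\Delta}$. By independence and \eqref{eq:numeric},
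\[
\frac12\,\E\Big\|\frac1{LK}\sum_{s,m}\big(\Omega'_{s,m}-\E\Omega'_{s,m}\big)\Big\|_1\le\frac12\sqrt{\frac{16(n+2)^2e^{4\Delta}}{\theta^3K}}\le\theta .
\]
The same expression for the positive operators $\Omega_{s,m}-\Omega'_{s,m}$ is at most $\theta$, by \eqref{eq:tail}. Together with \eqref{eq:ideal}, this gives $\E\dist(\rho^{\mathrm{st}},\rho)\le3\theta$. By Markov's inequality, the distance exceeds $6\theta$ with probability at most $1/2$.

The two failure probabilities sum to less than one, so some realization of the code has both properties.
\end{IEEEproof}

For the converse we need a small-set expansion inequality. Hypercontractivity of products of quantum channels is known in several forms \cite{TPK,BDOY}. We need a form whose left-hand side is linear in the reference state, so that it can be averaged over the cover message, and we include a proof.

\begin{lemma}
\label{lm:sse}
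Let $\varrho=\varrho_1\otimes\dots\otimes\varrho_n$ be a state on $B^n$ with $\varrho_i\ge\lambda\one$, and let $\kappa$ be as in Theorem~\ref{th:conv}. For a state $\xi$ and $t\in(0,\frac12]$, let $\cL_t(\cdot)=(1-t)(\cdot)+t\tr(\cdot)\,\xi$. If $0\le T\le\one$ and $G=(\cL_t^\dagger)^\pn(T)$, then
\[
\tr(\varrho\,G^2)\le\big(\tr(\varrho\,G)\big)^{1+2\kappa t}.
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:sse}.
\end{IEEEproof}

\subsection{Proof of Main Results}

\begin{IEEEproof}[Proof of Theorem~\ref{th:ach}]
The first part follows from Lemma~\ref{lm:code} with $L=M\ms$ and the triangle inequality.

For the second part, apply Lemma~\ref{lm:code} to each $\sigma^w$ with $L=\ms$ and the same $K$. This gives codes with channel outputs $\omega^w_{s,m}$ and POVMs $\{\Gamma^m_{s,w}\}_m$. Each has error at most $\epsilon+\gamma$, and its output state is within distance $\gamma$ of $\rho^w$. Alice uses the code indexed by the cover message, so $\dist(\rho^{\mathrm{st}},\rho^c)\le\gamma$ by convexity.

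Bob decodes in two stages as in \cite{TB}, with the POVM $\{\sqrt{\Lambda^w}\,\Gamma^m_{s,w}\sqrt{\Lambda^w}\}_{w,m}$. The average of $\tr(\Lambda^w\omega^w_{s,m})$ over $(w,s,m)$ is at least $1-\epsilon_0-\gamma$. The gentle operator lemma \cite[Lemma~9.4.2]{Wilde} states that $\|\sqrt\Lambda\,\omega\sqrt\Lambda-\omega\|_1\le2\sqrt{1-\tr(\Lambda\omega)}$ for a state $\omega$ and $0\le\Lambda\le\one$. With Jensen's inequality, it shows that the success probability is at least $1-\epsilon-\gamma-2\sqrt{\epsilon_0+\gamma}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:red}]
We use the usual hypothesis-testing converse \cite{WR}. Let $X=(s,m)$ be uniform, with input states $\sigma_{s,m}$, so that $\sigma_{B^n}=\rho^{\mathrm{st}}$. The test $\sum_{s,m}\kb{s,m}\otimes\Gamma_s^m$ accepts $\sigma_{XB^n}$ with probability at least $1-\epsilon$, and accepts $\sigma_X\otimes\sigma_{B^n}$ with probability $1/(M\ms)$. This proves the first claim. The second follows from the first part of Theorem~\ref{th:ach}.
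\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:conv}]
We build a test for Willie from Bob's decoders, preceded by a little extra noise. The noise makes the test unlikely to accept the cover unless $K$ is large, yet it is too weak to spoil decoding. Let $L=M\ms$ and $t=\sqrt{\eta v/(2n)}\le\frac12$, and define $\cL_t$ with the state $\xi$ of (A1).

\emph{Willie's test.} Let $G_{s,m}=(\cL_t^\dagger)^\pn(\Gamma_s^m)$. For each $s$, these operators form a POVM. Define
\[
\cG=\Big\{(s,m):\ \tr(\rho^cG_{s,m})\le M^{-1}\ms^{-1/2}\Big\}.
\]
For each $s$, at most $M\ms^{1/2}$ messages violate this condition, so $\cG$ misses at most a fraction $\ms^{-1/2}$ of all pairs. For $(s,m)\in\cG$ and every $w$, we have $\tr(\rho^wG_{s,m})\le\ms^{-1/2}$, because $\rho^w\le M\rho^c$. By (A2) and Lemma~\ref{lm:sse},
\[
\tr(\rho^wG_{s,m}^2)\le\ms^{-\kappa t}\tr(\rho^wG_{s,m}).
\]
Let $Y=\sum_{(s,m)\in\cG}G_{s,m}^2$, and define $y>0$ by $y^3=K\ms^{-\kappa t}$. Averaging over $w$ and summing over $\cG$ gives $\tr(\rho^cY)\le y^3$.

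Let $\Pi$ be the spectral projector of $Y$ on $(y^2,\infty)$, and let $\Pi^\perp=\one-\Pi$. Then $\tr(\rho^c\Pi)\le y$, and so $\tr(\rho^{\mathrm{st}}\Pi)\le\delta+y$. For $G=G_{s,m}$ with $(s,m)\in\cG$, we have $\Pi^\perp G^2\Pi^\perp\le\Pi^\perp Y\Pi^\perp\le y^2\one$, that is, $\|G\Pi^\perp\|_\infty\le y$. Hence
\[
G=\Pi G\Pi+\big(\Pi^\perp G\Pi+G\Pi^\perp\big)\le\Pi+2y\one .
\]
It follows that
\begin{equation}
\label{eq:pt}
p_t:=\frac1{LK}\sum_{(s,m)\in\cG}\tr\big(G_{s,m}\,\cN^\pn(\sigma_{s,m})\big)\le\delta+3y .
\end{equation}

\emph{Decoding survives the extra noise.} By (A1), $\cL_t\circ\cN=(1-\eta')\cN_0+\eta'\cR$ with $\eta'=\eta+t(1-\eta)$. For $I\subseteq[n]$, let $\cN_I$ apply $\cR$ at the positions in $I$ and $\cN_0$ elsewhere, and put
\[
\varphi(I)=\frac1{LK}\sum_{(s,m)\in\cG}\tr\big(\Gamma_s^m\,\cN_I(\sigma_{s,m})\big)\in[0,1].
\]
Write $\E_\eta$ for the expectation when each position belongs to $I$ independently with probability $\eta$. Then $\E_{\eta'}\varphi=p_t$ and $\E_\eta\varphi\ge1-\epsilon_1$. Both
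\[
\frac{(\eta'-\eta)^2}{\eta(1-\eta)}=\frac{t^2(1-\eta)}{\eta}\qquad\text{and}\qquad\frac{(\eta'-\eta)^2}{\eta'(1-\eta')}=\frac{t^2(1-\eta)}{\eta'(1-t)}
\]
are at most $2t^2/\eta=v/n$. The $\chi^2$-divergence between the two laws of $I$ is therefore at most $(1+v/n)^n-1\le e^v-1$ in both directions. The Cauchy--Schwarz inequality, applied to $1-\varphi$ and to $\varphi$, gives
\begin{equation}
\label{eq:change}
1-p_t\le\epsilon_1+\sqrt{(e^v-1)\epsilon_1},\qquad 1-\epsilon_1\le p_t+\sqrt{(e^v-1)p_t}.
\end{equation}

We claim that $p_t\ge\delta+\zeta^2e^{-v}/4$. If $(e^v-1)\epsilon_1\le\zeta^2/4$, the first inequality in \eqref{eq:change} gives $p_t\ge\delta+\zeta/2$, which suffices. Otherwise $(e^v-1)\delta\le\zeta^2/4$. If the claim failed, we would have $(e^v-1)p_t\le\zeta^2/2$, and the second inequality would give
\[
\delta+\zeta\le\delta+\zeta^2/4+\zeta/\sqrt2<\delta+\zeta,
\]
a contradiction. The claim and \eqref{eq:pt} yield $K\ms^{-\kappa t}=y^3\ge(\zeta^2e^{-v}/12)^3$, which is \eqref{eq:conv}.
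\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:cap}]
Rate zero needs no key, since Alice can send $\cM^\pn(f(w))$. Suppose that $k_n/\sqrt n\to\infty$, and take any sequence of protocols with positive rate and vanishing errors. For large $n$, apply Corollary~\ref{cor:red} with
\[
\gamma_n=\max\big\{1/n,\ 96\sqrt n\log(2d)/k_n\big\}\to0 .
\]
The least integer $K$ satisfying \eqref{eq:key} has $\log K\le k_n$. The errors still vanish, and $\log\ms_n$ decreases by $O(\log n)$. Hence $C(k)=C_\infty$.

Now assume (A1) and (A2), and suppose that a rate $R>0$ is achieved with $\log K_n\le k_n$. Then $\epsilon_1\to0$ and $\zeta\to1$ in Theorem~\ref{th:conv}, so every fixed $v>0$ is admissible for large $n$. Thus $\liminf_nk_n/\sqrt n\ge\kappa R\sqrt{\eta v/2}$ for all $v$, which forces $k_n/\sqrt n\to\infty$.
\end{IEEEproof}

\appendices

\section{Proof of Lemma~\ref{lm:quantile}}
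\label{app:quantile}

Let $\omega=\sigma_{XB^n}$ and $\varrho=\sigma_X\otimes\rho$, with spectral projectors $\Pi_\alpha$ and $\Pi'_\beta$. Let $u=\ell+\frac12\log\frac1\theta$, and abbreviate $z=\log(\alpha/\beta)$. Split $\omega^{1/2}=Y_0+Y_1$, where
\[
Y_0=\sum_{\alpha,\beta}\frac{\sqrt\alpha}{1+e^{z-u}}\,\Pi'_\beta\Pi_\alpha,\qquad
Y_1=\sum_{\alpha,\beta}\frac{\sqrt\alpha}{1+e^{u-z}}\,\Pi'_\beta\Pi_\alpha .
\]
By the orthogonality of the operators $\Pi'_\beta\Pi_\alpha$,
\begin{equation}
\label{eq:Y1}
\|Y_1\|_2^2=\E\big[(1+e^{u-Z})^{-2}\big]\le1-\P(Z<\ell)+\theta .
\end{equation}
The coefficient in $Y_0$ equals $\frac12e^{u/2}\sqrt\beta\,\sech\frac{z-u}2$. We have $\sech\frac y2=\int_{\mathbb R}e^{iys}\sech(\pi s)\,ds$, and $\sech(\pi s)$ is a probability density. Hence
\[
Y_0=\tfrac12e^{u/2}\varrho^{1/2}U,\qquad U=\int_{\mathbb R}e^{-ius}\varrho^{-is}\omega^{is}\sech(\pi s)\,ds,\qquad\|U\|_\infty\le1 .
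\]
Let $Q$ be an optimal test for $D_H^\epsilon(\omega\|\varrho)$. The hypothesis says that $e^u\tr(Q\varrho)\le\theta^2$, so $\|Q^{1/2}Y_0\|_2\le\theta/2$. Therefore
\[
\sqrt{1-\epsilon}\le\|Q^{1/2}\omega^{1/2}\|_2\le\theta/2+\|Y_1\|_2,
\]
which implies $\|Y_1\|_2^2\ge1-\epsilon-\theta$. Comparing with \eqref{eq:Y1} proves the lemma.

\section{Proof of Lemma~\ref{lm:sse}}
\label{app:sse}

Let $\mu=\tr(\varrho G)$, and note that $0\le G\le\one$. The inner product $\langle Y,Y'\rangle_\varrho=\tr(\varrho\,Y^\dagger Y')$ is the tensor product of the corresponding inner products on the sites. On site $i$, the map $\cE_i(Y)=\tr(\varrho_iY)\one$ is the orthogonal projection onto the multiples of $\one$. For $I\subseteq[n]$, let
\[
G_I=\Big(\bigotimes_{i\in I}(\id-\cE_i)\otimes\bigotimes_{i\notin I}\cE_i\Big)(G),\qquad W_I=\langle G_I,G_I\rangle_\varrho,
\]
so that $\tr(\varrho G^2)=\sum_IW_I$. With $u=-\log(1-t)$ and $u_0=\log(3d^2/\lambda^2)$, we shall prove
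\begin{equation}
\label{eq:two}
\sum_Ie^{u|I|}W_I\le\mu,\qquad\sum_Ie^{-u_0|I|}W_I\le\mu^{3/2}.
\end{equation}
These bounds imply the lemma. Indeed, $t\le u\le\log2\le u_0$, so $\vartheta=u/(u+u_0)\ge t/(2u_0)=4\kappa t$. Since $(1-\vartheta)u=\vartheta u_0$, H\"older's inequality gives
\[
\sum_IW_I\le\mu^{1-\vartheta}\mu^{3\vartheta/2}\le\mu^{1+2\kappa t}.
\]

In both parts of \eqref{eq:two} we use that inequalities between positive semidefinite forms are preserved by tensor products. For a state $\sigma$ and any operator $Y$ on one site, let
\[
\Var_\sigma(Y)=\tr(\sigma Y^\dagger Y)-|\tr(\sigma Y)|^2=\min_{z\in\mathbb C}\tr\big(\sigma(Y-z\one)^\dagger(Y-z\one)\big).
\]

\emph{First bound.} Let $\varrho_i'=\cL_t(\varrho_i)\ge(1-t)\varrho_i$. Then
\[
\Var_{\varrho_i}(\cL_t^\dagger Y)=(1-t)^2\Var_{\varrho_i}(Y)\le(1-t)\Var_{\varrho'_i}(Y),
\]
and $\tr(\varrho_i\cL_t^\dagger Y)=\tr(\varrho'_iY)$. Hence
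\[
|\tr(\varrho_i\cL_t^\dagger Y)|^2+e^u\Var_{\varrho_i}(\cL_t^\dagger Y)\le\tr(\varrho'_iY^\dagger Y).
\]
Taking the tensor product of these forms and evaluating at $T$ gives
\[
\sum_Ie^{u|I|}W_I\le\tr\big(\cL_t^\pn(\varrho)\,T^2\big)\le\tr\big(\cL_t^\pn(\varrho)\,T\big)=\mu .
\]

\emph{Second bound.} We pass to the Boolean cube by evaluating $G$ on product states, a device used by Volberg and Zhang \cite{VZ}. Let $F_1,\dots,F_{d^2-1}$ be a Hilbert--Schmidt orthonormal basis of the traceless Hermitian operators on $B$. Taking $z=\tr(Y)/d$ and using $\varrho_i\le\one$ shows that $\Var_{\varrho_i}(Y)\le\sum_j|\tr(F_jY)|^2$.

Put $F_{i,0}=\varrho_i$ and $F_{i,j}=F_j$ for $j\ge1$. For $\mathbf j\in\{0,\dots,d^2-1\}^n$, let $c_{\mathbf j}=\tr(G\bigotimes_iF_{i,j_i})$, and let $|\mathbf j|$ be the number of nonzero entries of $\mathbf j$. Taking tensor products again,
\begin{equation}
\label{eq:coeff}
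\sum_Ie^{-u_0|I|}W_I\le\sum_{\mathbf j}e^{-u_0|\mathbf j|}c_{\mathbf j}^2 .
\end{equation}
For signs $z=(z_{ij})\in\{\pm1\}^{n(d^2-1)}$, define
\[
\psi(z)=\tr\Big(G\bigotimes_i\Big(\varrho_i+\frac\lambda d\sum_jz_{ij}F_j\Big)\Big)=\sum_{\mathbf j}\Big(\frac\lambda d\Big)^{|\mathbf j|}c_{\mathbf j}\prod_{i:\,j_i\ne0}z_{ij_i}.
\]
Each tensor factor is a state, because $\|\sum_jz_{ij}F_j\|_\infty\le\sqrt{d^2-1}<d$. Thus $0\le\psi\le1$, and $\E\psi=\mu$ for uniform signs. Bonami's inequality \cite[Chapter~9]{ODonnell} states that the Walsh coefficients of a real function on the cube satisfy $\sum_U3^{-|U|}\hat\psi(U)^2\le(\E|\psi|^{4/3})^{3/2}$. Its left-hand side is the right-hand side of \eqref{eq:coeff}, and its right-hand side is at most $\mu^{3/2}$. This proves \eqref{eq:two}.

\end{document}
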